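\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\,\mathrm{d}}

\title[Khinchin's inequality on spheres]{Khinchin's inequality on spheres and for ultraspherical measures: best constants in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constants in Khinchin's inequality for independent vectors uniformly distributed on the unit sphere of $\RR^n$, for all moments of order $1-n<p<2$ when $n\ge4$ and in the missing range when $n=3$. Together with earlier work, this proves a conjecture of Chasapis, Singh and Tkocz in every dimension. We also extend the result to ultraspherical measures on the unit circle.
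\end{abstract}

\maketitle

\section{Introduction}

Let $\xi,\xi_1,\xi_2,\dots$ be independent and uniformly distributed on the unit sphere $\Sp^{n-1}\subset\RR^n$. We write $\|X\|_p=(\EE|X|^p)^{1/p}$ and $\|X\|_0=\exp\EE\log|X|$. P.~Ivanisvili, A.~Lindenberger, P.~F.~X.~M\"uller and M.~Schmuckenschl\"ager \cite{ILMS} extended A.~Bonami's complex convexity estimate \cite{Bon} to all $n\ge2$ by proving
\begin{equation}\label{onestep}
\|x+a\xi\|_p^2\ge|x|^2+\frac{n+p-2}{n}\,a^2\qquad\text{for }x\in\RR^n,\ a\in\RR,\ 0<p\le2 .
\end{equation}
Iterating \eqref{onestep} gives a Khinchin inequality
\begin{equation}\label{khin}
\Big\|\sum_{j=1}^Na_j\xi_j\Big\|_p\ge A\Big(\sum_{j=1}^Na_j^2\Big)^{1/2}\qquad\text{for }N\ge1,\ a_1,\dots,a_N\in\RR,
\end{equation}
with $A^2=(n+p-2)/n$. This constant is optimal in \eqref{onestep}, but for $p<2$ it is not optimal in \eqref{khin}. Moreover, it vanishes at $p=2-n$, while the natural range of \eqref{khin} is $p>1-n$.

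Let $Z$ be a centered Gaussian vector in $\RR^n$ with covariance $\frac1n\mathrm{Id}$. G.~Chasapis, S.~Singh and T.~Tkocz \cite{CST} conjectured that for all $n$ and all $1-n<p<2$ the best constant in \eqref{khin} is
\begin{equation}\label{const}
A_{n,p}=\min\Big\{\Big\|\frac{\xi_1+\xi_2}{\sqrt2}\Big\|_p,\ \|Z\|_p\Big\}.
\end{equation}
For $n=1$ this is U.~Haagerup's theorem \cite{Haa}. The case $n=2$ was settled in \cite{KK,BC,Kon,RTW}, the case $n=3$, $p>-1$ in \cite{LO,CGT,CKT}, and the case $n=4$ was completed in \cite{CST}. For $n\ge5$ the range $p\ge4-n$ is known \cite{KK,BC,CGT}. The exponent $p=2-n$ corresponds to K.~Ball's cube slicing theorem \cite{Bal} for $n=3$, to the polydisc slicing theorem of K.~Oleszkiewicz and A.~Pe\l czy\'nski \cite{OP} for $n=4$, and to a theorem of P.~Brzezinski \cite{Brz} for $n\ge5$. To our knowledge, the conjecture has otherwise remained open for
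$$
n=3,\quad -2<p<-1,\qquad\text{and}\qquad n\ge5,\quad 1-n<p<4-n .
$$
For every $n\ge5$ this range contains the exponent at which the minimum in \eqref{const} switches from one term to the other.

Here we prove the conjecture in all these cases. The proof does not use the results just listed, and it reproves those for $n\ge4$ and all three slicing theorems. The ranges $p\le2-n$ and $p>2-n$ need different arguments.

For $p\le2-n$ we follow the Fourier and H\"older scheme of Haagerup and Ball, as adapted to negative moments in \cite{CKT,CST}. It leads to an integral inequality for powers of a Bessel function. Such inequalities are usually proved by the method of F.~Nazarov and A.~Podkorytov \cite{NP}, which compares two distribution functions at all levels. We replace this by a criterion involving a single level (Lemma~\ref{comparison}), which can be checked for all dimensions at once. For $p>2-n$ we add a Gaussian summand and integrate over its variance. This deduces all these exponents from the exponent $2-n$.

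In Section~\ref{ultra} we pass to the ultraspherical measures of \cite{ILMS},
$$
d\nu_m(z)=c_m|\sin\theta|^m\,d\theta,\qquad z=e^{i\theta}\in\Sp^1,\qquad\nu_m(\Sp^1)=1 .
$$
They correspond to spheres when $m=n-2$. We obtain the best constants for every real $m\ge2$, and for $1\le m<2$ when $p\le-m$.

\section{Main Theorem}\label{main}

\begin{theorem}\label{thmain}
Let $n\ge4$ and $1-n<p<2$, or let $n=3$ and $-2<p\le-1$. Then \eqref{khin} holds with $A=A_{n,p}$, and with no larger constant. If $n\ge4$ and $p\ge2-n$, then $A_{n,p}=\|Z\|_p$.
\end{theorem}

Conditioning on the lengths and using the reverse Minkowski inequality in $L^{p/2}$, we get in the same ranges the sharp estimate
$$
\Big\|\sum_jX_j\Big\|_p^2\ge A_{n,p}^2\sum_j\|X_j\|_p^2
$$
for all independent, square integrable, rotationally invariant vectors $X_j$ in $\RR^n$.

We first check that the constant cannot be improved. The choice $N=2$, $a_1=a_2$ gives the first term in \eqref{const}. The sums $S_N=N^{-1/2}\sum_{j\le N}\xi_j$ converge in law to $Z$, and hence $\limsup\|S_N\|_p\le\|Z\|_p$. For $p<0$ this follows from Fatou's lemma, for $0<p<2$ from uniform integrability, and for $p=0$ by letting $p\downarrow0$.

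Throughout we put
$$
\lambda=\frac{n-2}2,\qquad\beta=-\frac p2 .
$$
With Section~\ref{ultra} in mind, we prove all lemmas for real $\lambda\ge\frac12$. For such $\lambda$, the symbol $|Z|^2$ stands for a gamma variable with shape and rate $\lambda+1$. Thus
\begin{equation}\label{cinf}
C_\infty(\beta):=\EE|Z|^{-2\beta}=(\lambda+1)^\beta\,\frac{\Gamma(\lambda+1-\beta)}{\Gamma(\lambda+1)} .
\end{equation}
For $x\ge0$ and $t^2=4(\lambda+1)x$ define
\begin{equation}\label{phi}
\varphi(x)=\int_{\Sp^1}e^{it\Re z}\D\nu_{2\lambda}(z)
=\Gamma(\lambda+1)\Big(\frac2t\Big)^\lambda J_\lambda(t)
=\sum_{l\ge0}\frac{(-(\lambda+1)x)^l}{l!\,(\lambda+1)_l}.
\end{equation}
We have $|\varphi|\le1$, $1-\varphi(x)\le x$, and $\varphi(x)^2=O(x^{-\lambda-1/2})$ at infinity. The series gives $\EE\varphi(x|Z|^2)=e^{-x}$. Since $\varphi(|u|^2/2n)$ is the characteristic function of $\xi$, the length $R=|\sum_ja_j\xi_j|$ satisfies
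\begin{equation}\label{product}
\EE\,\varphi(xR^2)=F(x):=\prod_j\varphi(a_j^2x).
\end{equation}

The first lemma is the Fourier formula for moments, compare \cite{Haa,CKT,CST}.

\begin{lemma}\label{moment}
Let $R\ge0$ satisfy \eqref{product}, where at least two of the $a_j$ are nonzero. For $-1<\beta<\lambda+\frac12$, $\beta\ne0$,
\begin{equation}\label{mellin}
\frac{\EE R^{-2\beta}}{C_\infty(\beta)}=1+\frac1{\Gamma(\beta)}\int_0^\infty\big(F(x)-e^{-x}\big)x^{\beta-1}\D x .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta<0$. By scaling, $\int_0^\infty(1-\varphi(rx))x^{\beta-1}\D x=c\,r^{-\beta}$ for $r\ge0$. Taking $r=|Z|^2$ and expectations gives $c\,C_\infty(\beta)=-\Gamma(\beta)$. Taking $r=R^2$ then gives \eqref{mellin}.

Let $\beta>0$. For $\tau>0$, termwise integration yields
$$
\frac1{\Gamma(\beta)}\int_0^\infty\varphi(rx)e^{-\tau x}x^{\beta-1}\D x
=\tau^{-\beta}\,{}_1F_1\Big(\beta;\lambda+1;-\frac{(\lambda+1)r}\tau\Big).
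$$
By Euler's integral for ${}_1F_1$, the function $w^\beta{}_1F_1(\beta;\lambda+1;-w)$ is positive for $w>0$ and tends to $\Gamma(\lambda+1)/\Gamma(\lambda+1-\beta)$ as $w\to\infty$. So the right side is nonnegative, is bounded by a fixed multiple of $r^{-\beta}$, and tends to $r^{-\beta}/C_\infty(\beta)$ as $\tau\to0$. Put $r=R^2$ and take expectations. Since $F(x)x^{\beta-1}$ is integrable, Fatou's lemma shows that $\EE R^{-2\beta}<\infty$. Dominated convergence now gives \eqref{mellin}.
\end{proof}

The second lemma handles sums with one large coefficient.

\begin{lemma}\label{large}
Let $h(r)=\int_{\Sp^1}|1+rz|^{-2\beta}\D\nu_{2\lambda}(z)$. If $\lambda\le\beta<\lambda+\frac12$, then $h(r)\le h(1)<\infty$ for all $r\ge0$.
\end{lemma}

\begin{proof}
For $0\le r<1$ we have the classical formula $h(r)={}_2F_1(\beta,\beta-\lambda;\lambda+1;r^2)$, see \cite[3.665.2]{GR}. The Taylor coefficients are nonnegative, so $h$ is nondecreasing on $[0,1)$. Since $|1+rz|\ge\frac12|1+z|$ there, and $|1+z|^{-2\beta}$ is integrable, $h(r)\to h(1)$ as $r\uparrow1$. For $r>1$ use $h(r)=r^{-2\beta}h(1/r)$.
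\end{proof}

On the sphere, $h(|x|)=\EE|\xi+x|^{-2\beta}$. By Gauss's summation formula, the moment of order $-2\beta$ of $(\xi_1+\xi_2)/\sqrt2$ is therefore
\begin{equation}\label{ctwo}
C_2(\beta):=2^\beta h(1)=2^\beta\,\frac{\Gamma(\lambda+1)\Gamma(2\lambda+1-2\beta)}{\Gamma(\lambda+1-\beta)\Gamma(2\lambda+1-\beta)} .
\end{equation}

We next give the single-level criterion.

\begin{lemma}\label{comparison}
Let $\beta,T>0$, let $f\ge0$ be measurable on $(0,\infty)$, and put
$$
I(s)=\frac{s^\beta}{\Gamma(\beta)}\int_0^\infty f(x)^sx^{\beta-1}\D x .
$$
Assume that $I(2)<\infty$ and
\begin{gather}
f(x)\le\max\{e^{-x},e^{-T}\}\qquad\text{for }x>0,\label{conda}\\
\int_0^\infty f^2\,(T+\log f)_+\,x^{\beta-1}\D x\le\int_0^\infty e^{-2x}(T-x)\,x^{\beta-1}\D x.\label{condb}
\end{gather}
Then $I(s)\le\max\{1,I(2)\}$ for all $s\ge2$.
\end{lemma}

\begin{proof}
Put $\sigma=s-2$, $u=(T+\log f)_+$ and $\rho(v)=e^v-1-v$. Then
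$$
e^{\sigma T}f^s\le f^2e^{\sigma u}=f^2+\sigma f^2u+f^2\rho(\sigma u).
$$
The function $\rho$ is nonnegative, and it is increasing on $[0,\infty)$. Where $u>0$, condition \eqref{conda} gives $f\le e^{-x}$ and $u\le T-x$. Hence $f^2\rho(\sigma u)\le e^{-2x}\rho(\sigma(T-x))$ everywhere. We integrate and apply \eqref{condb} to the term $\sigma f^2u$:
$$
e^{\sigma T}\int_0^\infty f^sx^{\beta-1}\D x\le\int_0^\infty f^2x^{\beta-1}\D x+\int_0^\infty e^{-2x}\big(e^{\sigma(T-x)}-1\big)x^{\beta-1}\D x .
$$
This is the same as
$$
I(s)\le\vartheta I(2)+1-\vartheta,\qquad\vartheta=(1+\sigma/2)^\beta e^{-\sigma T}.
$$
The right side of \eqref{condb} equals $2^{-\beta}\Gamma(\beta)(T-\beta/2)$ and must be nonnegative. Thus $T\ge\beta/2$, and so $0<\vartheta\le1$.
\end{proof}

To apply the criterion to $f=|\varphi|$ we need a pointwise bound.

\begin{lemma}\label{pointwise}
Let $\kappa=\lambda+2\ge\frac52$. If $\kappa\le9$, let $w(v)=-\log(1-v)$ for $v<1$ and $w(v)=\infty$ for $v\ge1$. If $\kappa>9$, let $w(v)=v+v^2/2$. Then
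$$
|\varphi(\kappa v)|\le\max\{e^{-\kappa w(v)},\,e^{-\kappa/2}\}\qquad\text{for }v\ge0 .
$$
\end{lemma}

\begin{proof}
Let $0<x_1<x_2<\cdots$ be the zeros of $\varphi$, so that $\varphi(x)=\prod_l(1-x/x_l)$. Comparing with the series in \eqref{phi}, we get $\sum x_l^{-1}=1$ and $\sum x_l^{-2}=1/\kappa$. Jensen's inequality with weights $1/x_l$ gives $\sum x_l^{-r}\ge\kappa^{1-r}$ for all integers $r\ge1$. So for $\kappa v<x_1$,
$$
-\log\varphi(\kappa v)=\sum_{r\ge1}\frac{(\kappa v)^r}r\sum_lx_l^{-r}\ge\kappa\sum_{r\ge1}\frac{v^r}r\ge\kappa w(v).
$$

For $\kappa v\ge x_1$ we use two classical facts. First, by \cite[\S13.74]{Wat},
\begin{equation}\label{watson}
J_\lambda(t)^2\le\frac2{\pi\sqrt{t^2-\lambda^2}}\qquad\text{for }t>\lambda\ge\tfrac12 .
\end{equation}
Second, by \cite{Lor}, for $\mu>-1$ the square of the first positive zero of $J_\mu$ exceeds $(\mu+1)(\mu+5)$.

Let $\kappa v'$ be the first positive critical point of $\varphi$. Since $(t^{-\lambda}J_\lambda)'=-t^{-\lambda}J_{\lambda+1}$, the second fact with $\mu=\lambda+1$ gives
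$$
v'>v_*:=\frac{\kappa+4}{4(\kappa-1)} .
$$
For $v\ge v_*$, inequality \eqref{watson} and Stirling's bound $\Gamma(\kappa+1)^2\le2\pi\kappa^{2\kappa+1}e^{-2\kappa+1/(6\kappa)}$ give
$$
\varphi(\kappa v)^2\le B(v):=\frac{K\kappa\,v^2\,(e^2v)^{-\kappa}}{\sqrt{4\kappa(\kappa-1)v-(\kappa-2)^2}},
\qquad K=4e^{1/(6\kappa)}\Big(\frac\kappa{\kappa-1}\Big)^\kappa .
$$
The radicand equals $8\kappa-4$ at $v_*$, and $B$ is decreasing and log-convex on $[v_*,\infty)$. On $[x_1,\kappa v']$ we have $|\varphi|\le|\varphi(\kappa v')|$. Therefore
\begin{equation}\label{side}
\varphi(\kappa v)^2\le B(\max\{v,v_*\})\qquad\text{for }\kappa v\ge x_1 .
\end{equation}

\begin{description}
\item[Case $\kappa\le9$] By \eqref{side} it suffices to show that
$$
Q(\kappa):=e^\kappa B(v_*)=\frac{e^{1/(6\kappa)}\kappa(\kappa+4)^2}{8(\kappa-1)^2\sqrt{2\kappa-1}}\Big(\frac{4\kappa}{e(\kappa+4)}\Big)^\kappa\le1 .
$$
On $[\frac52,9]$ we have $16/\kappa\ge1$, and so
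\begin{align*}
(\log Q)''&=\frac1{3\kappa^3}+\frac2{(2\kappa-1)^2}+\frac2{(\kappa-1)^2}-\frac1{\kappa^2}+\frac{16/\kappa-2}{(\kappa+4)^2}\\
&\ge\frac2{(\kappa-1)^2}-\frac1{\kappa^2}-\frac1{(\kappa+4)^2}>0 .
\end{align*}
Since $Q(\frac52)<0.76$ and $Q(9)<0.87$, the claim follows.

\item[Case $\kappa>9$] The constant $K$ decreases in $\kappa$, so $K\le4e^{1/54}(9/8)^9<12$. Put $v_0=\sqrt2-1$. Then $w(v_0)=\frac12$ and $\frac14<v_*<\frac{13}{32}<v_0$. We show that $Be^{2\kappa w}\le1$ at $v_0$ and at $v_*$.

At $v_0$ the radicand is at least $\kappa^2(4v_0-1)$, and $ev_0>\frac98$. Hence
$$
B(v_0)e^\kappa\le\frac{12v_0^2}{\sqrt{4v_0-1}}\Big(\frac89\Big)^9<0.89 .
$$
For $v_*$, consider the concave function $\gamma(v)=2+\log v-2v-v^2$. We have $\gamma(\frac14)>0.051$ and $\gamma(v_0)>0.118$, so $\gamma(v)\ge\frac1{20}+\frac{4v-1}{10}$ on $[\frac14,v_0]$. As $4v_*-1=5/(\kappa-1)$, this gives $\kappa\gamma(v_*)\ge\frac\kappa{20}+\frac12$. Using $v_*^2<\frac16$, $8\kappa-4\ge7\kappa$ and $\sqrt\kappa\,e^{-\kappa/20}\le\sqrt{10/e}$, we obtain
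$$
B(v_*)e^{2\kappa w(v_*)}=\frac{K\kappa v_*^2}{\sqrt{8\kappa-4}}\,e^{-\kappa\gamma(v_*)}\le\frac2e\sqrt{\frac{10}7}<0.88 .
$$

By log-convexity, $B\le e^{-2\kappa w}$ on $[v_*,v_0]$. Thus the right side of \eqref{side} is at most $e^{-2\kappa w(v)}$ for $v\le v_0$, and at most $e^{-\kappa}$ for $v\ge v_0$.\qedhere
\end{description}
\end{proof}

\begin{lemma}\label{integral}
Let $\lambda\ge\frac12$, $0<\beta<\lambda+\frac12$ and $s\ge2$. Then
$$
I(s):=\frac{s^\beta}{\Gamma(\beta)}\int_0^\infty|\varphi(x)|^sx^{\beta-1}\D x\le\max\{1,I(2)\}.
$$
\end{lemma}

\begin{proof}
We apply Lemma~\ref{comparison} with $f=|\varphi|$ and $T=\kappa/2$. Since $w(v)\ge v$, Lemma~\ref{pointwise} gives \eqref{conda}.

By \eqref{conda}, the function $e^{-2x}(T-x)-f^2(T+\log f)_+$ is nonnegative for $x<T$ and nonpositive for $x>T$. Multiplication by a negative power of $x/T$ can only increase it. So if \eqref{condb} holds for one exponent, it holds for all smaller positive exponents. It therefore suffices to check \eqref{condb} for
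$$
\beta=\lambda+\tfrac12=\kappa-\tfrac32\ge1,\qquad\text{where}\qquad T-\tfrac\beta2=\tfrac34 .
$$

Let $V$ be the inverse function of $w$. Put $c=\frac25$ if $\kappa\le9$, and $c=\frac13$ if $\kappa>9$. We claim that
\begin{equation}\label{jacobian}
\big(V(r)/r\big)^{\beta-1}V'(r)\le e^{-c\kappa r}\qquad\text{for }0<r\le\tfrac12 .
\end{equation}
If $\kappa\le9$, then $V'(r)=e^{-r}$ and
$$
\frac{V(r)}r=e^{-r/2}\,\frac{\sinh(r/2)}{r/2}\le e^{-r/2+r^2/24}\le e^{-2r/5}.
$$
This gives \eqref{jacobian}, because $1+\frac25(\beta-1)=\frac25\kappa$. If $\kappa>9$, then $V'(r)=(1+2r)^{-1/2}$ and $V(r)/r=2/(1+\sqrt{1+2r})$. Both functions are log-convex. Comparing at $r=0$ and $r=\frac12$, we get $V'(r)\le e^{-2r/3}$ and $V(r)/r\le e^{-3r/8}$. This gives \eqref{jacobian}, because $\frac23+\frac38(\beta-1)\ge\frac13\kappa$.

The expression $f^2(T+\log f)_+$ is nondecreasing in $f$ and vanishes for $f\le e^{-T}$. Lemma~\ref{pointwise}, the substitution $x=\kappa V(y/\kappa)$ and \eqref{jacobian} therefore yield
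\begin{align*}
\frac{2^\beta}{\Gamma(\beta)}\int_0^\infty f^2(T+\log f)_+\,x^{\beta-1}\D x
&\le\frac{2^\beta}{\Gamma(\beta)}\int_0^Te^{-(2+c)y}(T-y)\,y^{\beta-1}\D y\\
&=\Big(1+\frac c2\Big)^{-\beta}\,\EE(T-Y)_+ ,
\end{align*}
where $Y$ is a gamma variable with shape $\beta$ and rate $2+c$. We must show that this is at most $\frac34$.

The variable $T-Y$ has mean $\mu=\frac34+\frac{c\beta}{2(2+c)}\ge\frac34$ and variance $\beta/(2+c)^2$. From $u_+\le(u+\mu)^2/(4\mu)$ we get
$$
\EE(T-Y)_+\le\mu+\frac\beta{4\mu(2+c)^2}\le\frac34(1+\delta\beta),\qquad
\delta=\frac{2c}{3(2+c)}+\frac4{9(2+c)^2}.
$$
For $c=\frac25$ we have $\delta<0.19$, and $(\frac65)^\beta\ge1+\frac15\beta$ because $\beta\ge1$. For $c=\frac13$ we have $\delta<0.18$, and $(\frac76)^\beta\ge1+\frac{13}{72}\beta$ because $\beta\ge2$. In both cases $1+\delta\beta\le(1+c/2)^\beta$, which proves \eqref{condb}.
\end{proof}

We now prove Theorem~\ref{thmain}. We may assume that $\sum a_j^2=1$ and that all $a_j$ are nonzero. We may also assume $N\ge2$, since $A_{n,p}\le\|Z\|_2=1$. Let $R=|\sum_ja_j\xi_j|$.

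\subsection{Case $p\le2-n$}\label{caseone}
Here $\lambda\le\beta<\lambda+\frac12$, and we have to show that
\begin{equation}\label{goal}
\EE R^{-2\beta}\le\max\{C_2(\beta),C_\infty(\beta)\}.
\end{equation}
Suppose first that some $a_j^2$ exceeds $\frac12$, say $a_N^2>\frac12$. Condition on $R'=|\sum_{j<N}a_j\xi_j|$. Lemma~\ref{large} gives
$$
\EE R^{-2\beta}=|a_N|^{-2\beta}\,\EE\,h(R'/|a_N|)\le2^\beta h(1)=C_2(\beta).
$$
Otherwise $a_j^{-2}\ge2$ for all $j$. By Lemma~\ref{moment}, H\"older's inequality and Lemma~\ref{integral},
$$
\frac{\EE R^{-2\beta}}{C_\infty(\beta)}=\frac1{\Gamma(\beta)}\int_0^\infty\prod_j\varphi(a_j^2x)\,x^{\beta-1}\D x
\le\prod_jI(a_j^{-2})^{a_j^2}\le\max\{1,I(2)\}.
$$
Lemma~\ref{moment} for two equal coefficients shows that $I(2)=C_2(\beta)/C_\infty(\beta)$. This proves \eqref{goal}.

\subsection{Case $n\ge4$ and $p>2-n$}\label{casetwo}
Here $\lambda\ge1$ and $-1<\beta<\lambda$. We first show that the Gaussian term dominates in \eqref{goal} at the exponent $\lambda$, that is,
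\begin{equation}\label{endpoint}
C_2(\lambda)=2^\lambda\le\frac{(\lambda+1)^\lambda}{\Gamma(\lambda+1)}=C_\infty(\lambda).
\end{equation}
Equality holds for $\lambda=1$. Since $\Gamma'(x)/\Gamma(x)\le\log x-\frac1{2x}$, the derivative of $\lambda\log\frac{\lambda+1}2-\log\Gamma(\lambda+1)$ is at least $1-\log2-\frac1{2(\lambda+1)}$, which is positive for $\lambda\ge1$. This gives \eqref{endpoint}.

Fix $\tau>0$ and append to $a_1,\dots,a_N$ another $L$ coefficients equal to $\sqrt{\tau/L}$. After rescaling, \eqref{goal}, \eqref{endpoint} and Lemma~\ref{moment} give
$$
\frac1{\Gamma(\lambda)}\int_0^\infty F(x)\,\varphi(\tau x/L)^L\,x^{\lambda-1}\D x\le(1+\tau)^{-\lambda}.
$$
Let $L\to\infty$. Then $\varphi(\tau x/L)^L\to e^{-\tau x}$, and the integrand is dominated by $|F(x)|x^{\lambda-1}$. Hence
$$
\int_0^\infty\big(F(x)-e^{-x}\big)e^{-\tau x}x^{\lambda-1}\D x\le0\qquad\text{for all }\tau>0 .
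$$
Multiply by $\tau^{\lambda-\beta-1}$ and integrate over $\tau\in(0,\infty)$. Fubini's theorem applies, because $F(x)-e^{-x}$ is $O(x^2)$ at zero and $O(x^{-\lambda-1/2})$ at infinity. We obtain
$$
\Gamma(\lambda-\beta)\int_0^\infty\big(F(x)-e^{-x}\big)x^{\beta-1}\D x\le0 .
$$
In our range $\Gamma(\beta)$ has the sign of $\beta$. So \eqref{mellin} gives $\EE R^p\le\EE|Z|^p$ for $p<0$, and $\EE R^p\ge\EE|Z|^p$ for $p>0$. In both cases $\|R\|_p\ge\|Z\|_p$, and $p=0$ follows by continuity. Taking two equal coefficients shows that $A_{n,p}=\|Z\|_p$. Theorem~\ref{thmain} is proved.\qed

\section{Khinchin's inequality for ultraspherical measures on the unit circle}\label{ultra}

If $z$ has law $\nu_{n-2}$, then $|x+a\xi|$ and $\big||x|+az\big|$ have the same distribution. This allows us to state Theorem~\ref{thmain} for a real parameter $m$. Let $z_1,z_2,\dots$ be independent with law $\nu_m$, and put
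$$
R_0=0,\qquad R_j=|R_{j-1}+a_jz_j|\quad\text{for }j=1,\dots,N .
$$
This is the radial random walk of J.~F.~C.~Kingman \cite{Kin}. We take $\lambda=m/2$ in the notation of Section~\ref{main}.

\begin{theorem}\label{thultra}
Let $m\ge2$ and $-m-1<p<2$, or let $1\le m<2$ and $-m-1<p\le-m$. Then
\begin{equation}\label{ultraineq}
\|R_N\|_p\ge\min\Big\{\frac{\|1+z\|_{L^p(\Sp^1,d\nu_m)}}{\sqrt2},\ \|Z\|_p\Big\}\Big(\sum_{j=1}^Na_j^2\Big)^{1/2},
\end{equation}
and the constant is the best possible. For $m\ge2$ and $p\ge-m$ it equals $\|Z\|_p$.
\end{theorem}

The theorem has the following consequence for vectors in Euclidean balls.

\begin{corollary}
Let $k\ge1$ be an integer and $m\ge\max\{k,2\}$ a real number. Let $X_1,X_2,\dots$ be independent, with density proportional to $(1-|x|^2)^{(m-k)/2}$ on the unit ball of $\RR^k$. Let $G$ be a centered Gaussian vector with the same covariance. If $\sum a_j^2=1$, then
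$$
\Big\|\sum_ja_jX_j\Big\|_p\ge\|G\|_p\qquad\text{for }-k<p<2 .
$$
\end{corollary}

To see this, note that by Sonine's integral the characteristic function of $X_1$ is $\varphi(|u|^2/(2m+4))$. As shown below, $R_N$ satisfies \eqref{product}. Hence $\sum a_jX_j$ has the law of $R_NX_1$, and $G$ has the law of $|Z|X_1$, with independent factors. Since $p>-m$, Theorem~\ref{thultra} gives the claim.

Letting $p\downarrow-k$, we find that the density of $\sum a_jX_j$ at the origin is at most that of $G$. For $m=k$ the $X_j$ are uniform on the ball, and this is the slicing theorem of \cite{OP} for $k=2$ and of \cite{Brz} for $k\ge3$.

\begin{proof}[Proof of Theorem~\ref{thultra}]
Gegenbauer's product formula \cite[\S11.41]{Wat} states that
$$
\int_{\Sp^1}\varphi\big(x|r+az|^2\big)\D\nu_m(z)=\varphi(xr^2)\,\varphi(xa^2)\qquad\text{for }r,a\in\RR .
$$
By induction, $R=R_N$ satisfies \eqref{product}. Lemma~\ref{moment} then shows that the moments in question do not depend on the order of the coefficients. Conditioning on $R_{N-1}$ gives
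$$
\EE R_N^{-2\beta}=|a_N|^{-2\beta}\,\EE\,h(R_{N-1}/|a_N|).
$$
These are the only properties of $R$ used in Sections~\ref{caseone} and~\ref{casetwo}. The first of these sections needs $\lambda\ge\frac12$ and the second needs $\lambda\ge1$. This proves \eqref{ultraineq} and the last assertion of the theorem.

It remains to check optimality. Two equal coefficients give the first term in the minimum. For the second, take $N$ even and $a_j=N^{-1/2}$. Then $F(x)=\varphi(x/N)^N$ tends to $e^{-x}$, and $0\le1-F(x)\le\min\{x,1\}$. In \eqref{mellin} we apply Fatou's lemma if $\beta>0$, and dominated convergence if $\beta<0$. This gives $\limsup\|R_N\|_p\le\|Z\|_p$ for $p\ne0$. The case $p=0$ follows from $\|R_N\|_0\le\|R_N\|_p$ by letting $p\downarrow0$.
\end{proof}

Inequality \eqref{endpoint} fails for $m=1$, where two equal summands are already extremal at $p=-m$. The argument above makes no claim for $1\le m<2$, $p>-m$, or for $m<1$. For integer $m$ these cases are covered by the earlier work cited in the introduction.

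\begin{thebibliography}{ILMS20}

\bibitem[BC02]{BC} A.~Baernstein~II and R.~C. Culverhouse, \emph{Majorization of sequences, sharp vector Khinchin inequalities, and bisubharmonic functions}, Studia Math. \textbf{152} (2002), 231--248.

\bibitem[Bal86]{Bal} K.~Ball, \emph{Cube slicing in $\RR^n$}, Proc. Amer. Math. Soc. \textbf{97} (1986), 465--473.

\bibitem[Bon70]{Bon} A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem[Brz13]{Brz} P.~Brzezinski, \emph{Volume estimates for sections of certain convex bodies}, Math. Nachr. \textbf{286} (2013), 1726--1743.

\bibitem[CGT23]{CGT} G.~Chasapis, K.~Gurushankar and T.~Tkocz, \emph{Sharp bounds on $p$-norms for sums of independent uniform random variables, $0<p<1$}, J. Anal. Math. \textbf{149} (2023).

\bibitem[CKT21]{CKT} G.~Chasapis, H.~K\"onig and T.~Tkocz, \emph{From Ball's cube slicing inequality to Khinchin-type inequalities for negative moments}, J. Funct. Anal. \textbf{281} (2021).

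\bibitem[CST24]{CST} G.~Chasapis, S.~Singh and T.~Tkocz, \emph{Haagerup's phase transition at polydisc slicing}, Anal. PDE \textbf{17} (2024).

\bibitem[GR07]{GR} I.~S. Gradshteyn and I.~M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem[Haa81]{Haa} U.~Haagerup, \emph{The best constants in the Khintchine inequality}, Studia Math. \textbf{70} (1981), 231--283.

\bibitem[ILMS20]{ILMS} P.~Ivanisvili, A.~Lindenberger, P.~F.~X. M\"uller and M.~Schmuckenschl\"ager, \emph{Hyper contractivity on the unit circle for ultraspherical measures: linear case}, arXiv:2004.05567 (2020).

\bibitem[Kin63]{Kin} J.~F.~C. Kingman, \emph{Random walks with spherical symmetry}, Acta Math. \textbf{109} (1963), 11--53.

\bibitem[K\"on14]{Kon} H.~K\"onig, \emph{On the best constants in the Khintchine inequality for Steinhaus variables}, Israel J. Math. \textbf{203} (2014), 23--57.

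\bibitem[KK01]{KK} H.~K\"onig and S.~Kwapie\'n, \emph{Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors}, Positivity \textbf{5} (2001), 115--152.

\bibitem[LO95]{LO} R.~Lata\l a and K.~Oleszkiewicz, \emph{A note on sums of independent uniformly distributed random variables}, Colloq. Math. \textbf{68} (1995), 197--206.

\bibitem[Lor93]{Lor} L.~Lorch, \emph{Some inequalities for the first positive zeros of Bessel functions}, SIAM J. Math. Anal. \textbf{24} (1993), 814--823.

\bibitem[NP00]{NP} F.~L. Nazarov and A.~N. Podkorytov, \emph{Ball, Haagerup, and distribution functions}, Oper. Theory Adv. Appl. \textbf{113}, Birkh\"auser, 2000, 247--267.

\bibitem[OP00]{OP} K.~Oleszkiewicz and A.~Pe\l czy\'nski, \emph{Polydisc slicing in $\mathbb{C}^n$}, Studia Math. \textbf{142} (2000), 281--294.

\bibitem[RTW]{RTW} M.~Rapaport, T.~Tkocz and I.~Wu, \emph{Negative moments of Steinhaus sums}, preprint.

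\bibitem[Wat44]{Wat} G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
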